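\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title[An Elementary Proof of the Mean First Arrival Time Expansion]{An Elementary Proof of the Mean First Arrival Time Expansion on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nursultanov, Tzou and Tzou used microlocal analysis and integral geometry to expand, through the constant term, the mean time a Brownian particle in a Riemannian $3$-manifold takes to reach a small elliptic boundary window. We prove their theorem, in the same generality and with the same error bounds, from Green's formula and one energy estimate. The boundary integral equation is never inverted. We also correct one coefficient of the expansion and evaluate its two double integrals.
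\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension three, with non-empty boundary $\partial M\subset M$, outward unit normal $\nu$ and boundary metric $h$. Let $X_t$ be the Brownian motion generated by $\Delta_g=-d^*d$ and reflected at $\partial M$. For a closed window $\Gamma\subset\partial M$ put
$$\tau_\Gamma:=\inf\{t\geq0: X_t\in\Gamma\}.$$
The narrow escape problem asks how $\mathbb E[\tau_\Gamma\mid X_0=x]$ behaves as $\Gamma$ shrinks to a point. It models, for instance, an ion searching for a channel in a cell membrane.

A rigorous treatment of planar domains by layer potentials is given in \cite{AKKL}. For domains in $\R^3$, the leading term for an elliptic window was computed in \cite{SSHE} and the logarithmic curvature correction in \cite{SSH}. The constant term for the ball was found in \cite{CWS} and justified in \cite{CF}. Nursultanov, Tzou and Tzou \cite{NTT} obtained the constant term for geodesic ellipses on any $M$. Their proof expands the Neumann Green's function by pseudodifferential calculus. It then solves an integral equation on the window, using mapping properties of the X-ray normal operator and uniform operator bounds in fractional Sobolev spaces. This work is continued in \cite{NTrT,NTTT}.

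More recently, three-term expansions for several patches on a Euclidean domain were derived by matched asymptotics \cite{LBGHW}. Quasimodes give rigorous asymptotics for particles started from the quasi-stationary distribution in a Euclidean domain \cite{CLNSV,Car}. For the theorem of \cite{NTT} itself we know only the microlocal proof, and the purpose of this paper is to give an elementary one.

The statement involves the Neumann Green's function, defined for interior $x$ by
$$\Delta_gG(x,\cdot)=-\delta_x,\qquad \partial_\nu G(x,\cdot)=-\frac1{|\partial M|},\qquad \int_{\partial M}G(x,\cdot)=0,$$
and extended by continuity to all pairs of distinct points of $M$. It also involves the solution $F$ of
$$\Delta_gF=-1,\qquad \partial_\nu F=-\frac{|M|}{|\partial M|},\qquad \int_{\partial M}F=0.$$
Here $|M|$ and $|\partial M|$ are the volume and the boundary area. Let $\II$ be the second fundamental form for the inward normal, $\lambda_1,\lambda_2$ the principal curvatures, and $H=(\lambda_1+\lambda_2)/2$. Write $d_g$ and $d_h$ for the distances in $M$ and $\partial M$. For distinct nearby $x,y\in\partial M$, let $e\in T_x\partial M$ be the unit initial direction of the short $h$-geodesic from $x$ to $y$, and let $*e$ be its rotation by $\pi/2$. As in \cite{NTT}, the singular and regular parts of $G$ are
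\begin{equation}\label{S}
\begin{split}
S(x,y)&:=\frac1{2\pi d_g(x,y)}-\frac{H(x)}{4\pi}\log d_h(x,y)+\frac{\II_x(e,e)-\II_x(*e,*e)}{16\pi},\\
R(x,y)&:=G(x,y)-S(x,y).
\end{split}
\end{equation}
The following statement takes the place of \cite[Proposition 1.1]{NTT}.

\begin{prop}\label{prop G}
The function $R$ extends continuously to the diagonal of $\partial M\times\partial M$. If $x,y\in\partial M$ lie within a small distance $\epsilon$ of $x^*\in\partial M$, then
$$|R(x,y)-R(x^*,x^*)|\leq C\epsilon|\log\epsilon|.$$
\end{prop}

Fix $x^*\in\partial M$. We begin with the disk, for which the formula is shortest.

\begin{Th}\label{thm disk}
Let $\Gamma_\epsilon\subset\partial M$ be the geodesic disk of radius $\epsilon$ about $x^*$. There are constants
$$C_\epsilon=\frac{|M|}{4\epsilon}-\frac{|M|H(x^*)}{4\pi}\Big(\log\epsilon+2\log2-\frac32\Big)+|M|R(x^*,x^*)-F(x^*)+O(\epsilon\log\epsilon)$$
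for which the following hold as $\epsilon\to0$.

\noindent i) For $x\in M\setminus\Gamma_\epsilon$,
$$\mathbb E[\tau_{\Gamma_\epsilon}\mid X_0=x]=F(x)+C_\epsilon-|M|G(x,x^*)+r_\epsilon(x),$$
where $\|r_\epsilon\|_{C^k(K)}\leq C_{k,K}\,\epsilon$ for every $k$ and every compact $K\subset M\setminus\{x^*\}$.

\noindent ii) The integral of this function over $M$ is $\int_MF+C_\epsilon|M|-F(x^*)|M|+O(\epsilon)$.
\end{Th}

Now let $E_1,E_2$ be orthonormal principal directions at $x^*$, with curvatures $\lambda_1,\lambda_2$, and fix $0<a\leq1$. Set
$$x^\epsilon(t):=\exp_{x^*;h}(\epsilon t_1E_1+\epsilon t_2E_2),\qquad \Gamma_{\epsilon,a}:=\{x^\epsilon(t): t_1^2+a^{-2}t_2^2\leq1\}.$$
With $\D$ the open unit disk in $\R^2$, define
\begin{align*}
K_a&:=\frac\pi2\int_0^{2\pi}\Big(\cos^2\theta+\frac{\sin^2\theta}{a^2}\Big)^{-1/2}d\theta,\\
I_a&:=\int_\D\int_\D\frac{\log\big((t_1-s_1)^2+a^2(t_2-s_2)^2\big)^{1/2}}{(1-|t|^2)^{1/2}(1-|s|^2)^{1/2}}\,dt\,ds,\\
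J_a&:=\int_\D\int_\D\frac{(t_1-s_1)^2-a^2(t_2-s_2)^2}{(t_1-s_1)^2+a^2(t_2-s_2)^2}\,\frac{dt\,ds}{(1-|t|^2)^{1/2}(1-|s|^2)^{1/2}}.
\end{align*}

\begin{Th}\label{thm main}
There are constants
\begin{equation}\label{C}
\begin{split}
C_{\epsilon,a}={}&\frac{|M|K_a}{4\pi^2a\epsilon}-\frac{|M|H(x^*)}{4\pi}\log\epsilon+|M|R(x^*,x^*)-F(x^*)\\
&-\frac{|M|H(x^*)}{16\pi^3}I_a+\frac{|M|(\lambda_1-\lambda_2)}{64\pi^3}J_a+O(\epsilon\log\epsilon)
\end{split}
\end{equation}
for which the following hold as $\epsilon\to0$.

\noindent i) For $x\in M\setminus\Gamma_{\epsilon,a}$,
$$\mathbb E[\tau_{\Gamma_{\epsilon,a}}\mid X_0=x]=F(x)+C_{\epsilon,a}-|M|G(x,x^*)+r_\epsilon(x),$$
where $\|r_\epsilon\|_{C^k(K)}\leq C_{k,K}\,\epsilon$ for every $k$ and every compact $K\subset M\setminus\{x^*\}$.

\noindent ii) The integral of this function over $M$ is $\int_MF+C_{\epsilon,a}|M|-F(x^*)|M|+O(\epsilon)$.
\end{Th}

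The two double integrals are elementary. We show in Lemma \ref{lem integrals} that
\begin{equation}\label{IJ}
I_a=4\pi^2\Big(\log(2+2a)-\frac32\Big),\qquad J_a=4\pi^2\,\frac{1-a}{1+a}.
\end{equation}

\begin{Rem}
These are Theorems 1.2 and 1.3 of \cite{NTT}, with one correction. The arXiv version of that paper has $aR(x^*,x^*)|M|$ as the third term of \eqref{C}. The factor $a$ comes from the area element in Section 5.1 there, and it should cancel against the factor $1/a$ in the compatibility condition. The two formulas do differ for $a<1$. Indeed, replacing $g$ by $c^2g$ turns $R(x^*,x^*)$ into $c^{-1}\big(R(x^*,x^*)+\frac{H(x^*)}{4\pi}\log c\big)$, so this number is non-zero for Euclidean balls of every radius but one.
\end{Rem}

The idea of the proof is to compare two probability measures on the window: the normalized flux $\omega$ of the mean arrival time, and the equilibrium measure $\mu_\epsilon$ of a flat ellipse. By reciprocity, $C_{\epsilon,a}$ is determined by the $\omega$-average of the potential of $\mu_\epsilon$. Since $\omega$ is positive, pointwise errors in this potential pass directly to the average, so a pointwise expansion of $G$ is enough. Up to such errors the potential is a constant plus a function of Dirichlet energy $O(\epsilon)$. The Cauchy--Schwarz inequality then allows us to replace $\omega$ by $\mu_\epsilon$.

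Several ingredients are borrowed. The last step is a form of the Gauss--Thomson principle that energy is stationary at equilibrium; see \cite{BDV} for energy methods applied to small Dirichlet patches. Representing the arrival time by its flux is standard \cite{AKKL,SSHE,NTT}. The approximation \eqref{P} of $G$ is known for Euclidean domains: see \cite{SMN}, and \cite[Section 2]{LBGH} for the exact expression we use. We transplant it to normal coordinates and bound the remainder uniformly in both variables. No result of \cite{NTT} is used.

Section 2 recalls standard facts about the Neumann problem. Section 3 proves Proposition \ref{prop G}. Section 4 contains the computations on the flat ellipse, and Section 5 proves the theorems. The appendix recalls why the mean arrival time solves a mixed boundary value problem.

\section{Overview of the Neumann Problem}

\subsection{Basic Facts}
Integrals over $M$ and $\partial M$ are taken with the Riemannian measures, and boundary values of $H^1$ functions are traces. Constants may depend on $(M,g)$ and $a$, but not on $\epsilon$. We write
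$$\En(\phi,\psi):=\int_M\langle\nabla\phi,\nabla\psi\rangle_g,\qquad \overline\phi:=\frac1{|\partial M|}\int_{\partial M}\phi .$$
We use three facts from standard elliptic theory (see \cite[Chapters 4 and 5]{Tay} for the underlying Sobolev and regularity theorems).

\smallskip
(a) The Sobolev, trace and Poincar\'e inequalities give
$$\|\phi-\overline\phi\|_{L^6(M)}+\|\phi-\overline\phi\|_{L^4(\partial M)}\leq C\En(\phi,\phi)^{1/2},\qquad\phi\in H^1(M).$$

(b) The Neumann problem with smooth compatible data has a smooth solution. The function $G$ is symmetric and smooth on $M\times M$ off the diagonal. For smooth $\phi$ and interior $x$, Green's formula reads
\begin{equation}\label{green}
\phi(x)=\overline\phi-\int_MG(x,\cdot)\Delta_g\phi+\int_{\partial M}G(x,\cdot)\partial_\nu\phi.
\end{equation}
Hence, for $f\in C^\infty(M)$, the function $Gf:=\int_MG(\cdot,z)f(z)$ is the smooth solution of $\Delta_gGf=-f$, $\partial_\nu Gf=-|\partial M|^{-1}\int_Mf$, $\overline{Gf}=0$. In particular $F=G1$, and
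\begin{equation}\label{weak G}
\En(Gf,\phi)=\int_Mf\,(\phi-\overline\phi),\qquad\phi\in H^1(M).
\end{equation}

(c) Let $B=B(x,\rho)$ be a metric ball of $M$ with $\rho\leq\operatorname{diam}M$. If $\phi$ is harmonic in $B$ and $\partial_\nu\phi$ equals a constant $c$ on $B\cap\partial M$, then
$$|\phi(x)|+\rho|\nabla\phi(x)|\leq C\big(\rho^{-1/2}\|\phi\|_{L^6(B)}+\rho|c|\big).$$
This is the local regularity estimate for the rescaled metric $\rho^{-2}g$.

\subsection{Estimates for Potentials}
The next two lemmas are classical. The first is proved by the usual duality argument; compare \cite{CK}.

\begin{lemma}\label{lem bound}
We have $|G(x,y)|\leq Cd_g(x,y)^{-1}$ and $|\nabla_yG(x,y)|\leq Cd_g(x,y)^{-2}$.
\end{lemma}

\begin{proof}
By continuity we may take $x,y$ interior. Let $\rho=d_g(x,y)/2$ and $f\in C_c^\infty(B(y,\rho))$. By (a) and \eqref{weak G}, $\|Gf\|_{L^6}^2\leq C\int_Mf\,Gf$, so $\|Gf\|_{L^6}\leq C\|f\|_{L^{6/5}}$. Then (c) on $B(x,\rho)$ gives $|Gf(x)|\leq C\rho^{-1/2}\|f\|_{L^{6/5}}$. By duality, $\|G(x,\cdot)\|_{L^6(B(y,\rho))}\leq C\rho^{-1/2}$. Now apply (c) to $G(x,\cdot)$ on $B(y,\rho)$.
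\end{proof}

\begin{lemma}\label{lem layer}
For $f\in L^{4/3}(\partial M)$ there is $V\in H^1(M)$ with $\overline V=0$ and
$$\En(V,\phi)=\int_{\partial M}f\,(\phi-\overline\phi),\qquad\phi\in H^1(M).$$
It satisfies $V(x)=\int_{\partial M}G(x,\cdot)f$ for almost every $x\in\partial M$.
\end{lemma}

\begin{proof}
By (a) and the Riesz representation theorem, $V$ exists, is unique and depends continuously on $f$. For smooth $f$ the integral formula holds in the interior by \eqref{green}, and it extends to $\partial M$ by Lemma \ref{lem bound}. Both of its sides are continuous in $f$ as maps $L^{4/3}(\partial M)\to L^1(\partial M)$, so it holds in general.
\end{proof}

\section{Proof of Proposition \ref{prop G}}

Extend $(M,g)$ to a closed manifold. Given $x\in\partial M$, take normal coordinates $(t_1,t_2,t_3)$ of the extension at $x$, with axes along the principal directions and the inward normal. Put $r=|t|$, and let $\lambda_1,\lambda_2,H$ denote for now the curvatures at $x$. Then $g_{jk}=\delta_{jk}+O(r^2)$, and $M$ lies above the graph
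\begin{equation}\label{graph}
t_3=\tfrac12(\lambda_1t_1^2+\lambda_2t_2^2)+O(r^3),\quad\text{on which}\quad -\nu=\partial_3-\lambda_1t_1\partial_1-\lambda_2t_2\partial_2+O(r^2).
\end{equation}
By compactness, all estimates in this section are uniform in $x$.

Write $p=r+t_3$ and $q=t_1^2-t_2^2$. Fix a smooth cutoff $\chi(r)$, equal to $1$ near $0$, whose support is so small that $p\geq r/2$ at the points of $M$ in it. Define
\begin{equation}\label{P}
P_x:=\chi(r)\Big(\frac1{2\pi r}-\frac H{4\pi}\log p+\frac{\lambda_1-\lambda_2}{16\pi}\,\frac q{p^2}\Big)\qquad\text{on }M\setminus\{x\}.
\end{equation}

\begin{lemma}\label{lem P}
We have $\Delta_gP_x=O(r^{-1})$ and $\partial_\nu P_x=O(1)$. For $y\in\partial M$ near $x$,
$$P_x(y)=S(x,y)+O(d_h(x,y)).$$
\end{lemma}

\begin{proof}
In the Euclidean metric, $\Delta p=2/r$, $|\nabla p|^2=2p/r$, $\nabla p\cdot\nabla q=2q/r$ and $\Delta q=0$. It follows that $\log p$ and $q/p^2$ are harmonic, as is $1/r$. The first claim now follows from $\Delta_g-\Delta=O(r^2)\partial^2+O(r)\partial$ and $\partial^jP_x=O(r^{-1-j})$.

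On $\partial M$, \eqref{graph} and $\partial_3p=p/r$ give
\begin{gather*}
-\partial_\nu\frac1r=\frac{\lambda_1t_1^2+\lambda_2t_2^2}{2r^3}+O(1)=\frac H{2r}+\frac{(\lambda_1-\lambda_2)q}{4r^3}+O(1),\\
-\partial_\nu\log p=\frac1r+O(1),\qquad -\partial_\nu\frac q{p^2}=-\frac{2q}{r^3}+O(1).
\end{gather*}
The unbounded terms cancel in the combination \eqref{P}, which is the second claim.

Finally let $\sigma=d_h(x,y)$. The acceleration of a boundary geodesic is normal to $\partial M$, so $y$ has coordinates $(t_1,t_2)=\sigma e+O(\sigma^3)$, $t_3=O(\sigma^2)$. Thus $r=\sigma+O(\sigma^3)$. Since $r\leq d_g(x,y)\leq\sigma$,
\begin{equation}\label{distances}
r^{-1}=\sigma^{-1}+O(\sigma),\qquad d_g(x,y)^{-1}=\sigma^{-1}+O(\sigma).
\end{equation}
Also $\log p=\log\sigma+O(\sigma)$ and $q/p^2=e_1^2-e_2^2+O(\sigma)$. The third claim follows because
\begin{equation}\label{II}
\II_x(e,e)-\II_x(*e,*e)=(\lambda_1-\lambda_2)(e_1^2-e_2^2).\qedhere
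\end{equation}
\end{proof}

By \eqref{distances}, it is immaterial whether $d_g$ in \eqref{S} is measured in $M$ or in the extension.

\begin{proof}[Proof of Proposition \ref{prop G}]
For interior $y$, apply Green's formula to $P_x$ and $G(y,\cdot)$ on $M\setminus\{r<\eta\}$, and let $\eta\to0$. The surface $M\cap\{r=\eta\}$ has area $2\pi\eta^2(1+o(1))$. On it, $P_x=O(\eta^{-1})$ and $-\partial_rP_x=(2\pi\eta^2)^{-1}+O(\eta^{-1})$. It therefore adds the term $G(y,x)$ to the right side of \eqref{green}, and we obtain
$$G(x,y)-P_x(y)=Q_x(y):=\int_MG(y,\cdot)\Delta_gP_x-\int_{\partial M}G(y,\cdot)\partial_\nu P_x-\overline{P_x}.$$
By Lemmas \ref{lem bound} and \ref{lem P} the integrands are uniformly integrable as $y$ ranges over $M$. So $Q_x$ is continuous on all of $M$, and the identity holds for every $y\neq x$.

Let $y\in\partial M$, with $\rho=d_g(x,y)$ small. Lemma \ref{lem bound} gives
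$$|G(y,z)-G(x,z)|\leq C\begin{cases}d_g(x,z)^{-1}+d_g(y,z)^{-1}&\text{if }d_g(x,z)\leq2\rho,\\ \rho\,d_g(x,z)^{-2}&\text{if }d_g(x,z)>2\rho.\end{cases}$$
Integrate this in $z$ against $d_g(x,z)^{-1}$ over $M$, and against $1$ over $\partial M$. In both integrals the first region contributes $O(\rho)$ and the second $O(\rho\log\rho)$. Hence $Q_x(y)=Q_x(x)+O(\rho\log\rho)$. Setting $R(x,x):=Q_x(x)$ and using the last claim of Lemma \ref{lem P}, we get
\begin{equation}\label{R1}
R(x,y)=R(x,x)+O(\rho\log\rho).
\end{equation}

Next, $S(x,y)-S(y,x)=O(\rho\log\rho)$, because $H$ is smooth and the left side of \eqref{II} is a smooth function on the unit tangent bundle which is even in $e$. Since $G$ is symmetric, the same bound holds for $R(x,y)-R(y,x)$. So \eqref{R1} gives
\begin{equation}\label{R2}
R(x,x)=R(y,y)+O(\rho\log\rho).
\end{equation}
To conclude, apply \eqref{R1} to the pair $x,y$ and \eqref{R2} to the pair $x,x^*$.
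\end{proof}

From now on $\lambda_1,\lambda_2,H$ are the curvatures at $x^*$, and
$$\delta:=\epsilon|\log\epsilon|,\qquad \kappa(t):=-\frac H{4\pi}\log|t|+\frac{\lambda_1-\lambda_2}{16\pi}\,\frac{t_1^2-t_2^2}{|t|^2},\quad t\in\R^2\setminus\{0\}.$$

\begin{cor}\label{cor kernel}
Uniformly for distinct $t,s\in\D$,
$$G(x^\epsilon(t),x^\epsilon(s))=\frac1{2\pi\epsilon|t-s|}-\frac H{4\pi}\log\epsilon+R(x^*,x^*)+\kappa(t-s)+O\Big(\frac\delta{|t-s|}\Big).$$
\end{cor}

\begin{proof}
On bounded sets, the metric $\epsilon^{-2}(x^\epsilon)^*h$ differs from the Euclidean one by $O(\epsilon^2)$ in $C^1$. So for the points $x^\epsilon(t),x^\epsilon(s)$ we have $d_h=\epsilon|t-s|(1+O(\epsilon^2))$, and $e=(s-t)/|s-t|+O(\epsilon^2)$ in $h$-normal coordinates at $x^*$. In these coordinates $H$, $\II$ and $*$ differ from their values at $x^*$ by $O(\epsilon)$. Insert this in \eqref{S}, and use \eqref{distances}, \eqref{II} and Proposition \ref{prop G}. The total error is
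$$O\big(\epsilon|t-s|^{-1}+\epsilon\,\big|\log|t-s|\big|+\delta\big),$$
which is $O(\delta/|t-s|)$ because $|t-s|\leq2$.
\end{proof}

\section{The Equilibrium Measure of the Ellipse}

Let $A=\operatorname{diag}(1,a)$ and $\D_a=A\D$. Let $m$ be the probability measure $(2\pi)^{-1}(1-|s|^2)^{-1/2}ds$ on $\D$, and let $\mu$ be its image under $A$. The integral of $(1-|s|^2)^{-1/2}$ along any chord of $\D$, of length $2l$ say, is
\begin{equation}\label{chord}
\int_{-l}^l(l^2-\sigma^2)^{-1/2}d\sigma=\pi.
\end{equation}
The first assertion of the next lemma is classical; see \cite{SSHE}. Its derivation from \eqref{chord} is also classical, and appears for the disk in \cite[Section 4]{NTT}.

\begin{lemma}\label{lem mu}
For $t\in\D_a$,
\begin{equation}\label{equilibrium}
\int\frac{d\mu(s)}{|t-s|}=\frac{K_a}{2\pi a}.
\end{equation}
The function $\psi(t):=\int\kappa(t-s)\,d\mu(s)$ is Lipschitz on $\D_a$, and
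\begin{equation}\label{mean psi}
\int\psi\,d\mu=-\frac H{16\pi^3}I_a+\frac{\lambda_1-\lambda_2}{64\pi^3}J_a.
\end{equation}
\end{lemma}

\begin{proof}
Pull the integral back to $\D$ and use polar coordinates about $A^{-1}t$, with signed radius and angle $\theta\in[0,\pi)$. The Jacobian cancels the singularity, and \eqref{chord} leaves
$$\frac12\int_0^\pi(\cos^2\theta+a^2\sin^2\theta)^{-1/2}d\theta=\frac{K_a}{2\pi a}.$$
For $z,w\neq0$, both $\big|\log|z|-\log|w|\big|$ and $\big|z/|z|-w/|w|\big|$ are at most $2|z-w|/\min(|z|,|w|)$. Hence
$$|\kappa(t-s)-\kappa(t'-s)|\leq C|t-t'|\big(|t-s|^{-1}+|t'-s|^{-1}\big),$$
and \eqref{equilibrium} shows that $\psi$ is Lipschitz. Formula \eqref{mean psi} restates the definitions of $I_a$ and $J_a$.
\end{proof}

The following evaluation is not needed for Theorem \ref{thm main}. Its case $a=1$ gives Theorem \ref{thm disk}.

\begin{lemma}\label{lem integrals}
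The identities \eqref{IJ} hold.
\end{lemma}

\begin{proof}
Let $t,s$ be independent random points with law $m$, and write $t-s=\rho e^{i\theta}$. By rotation invariance, $\theta$ is uniformly distributed. With $b=(1-a)/(1+a)$,
$$\zeta:=A(t-s)=\tfrac{1+a}2\,\rho e^{i\theta}(1+be^{-2i\theta}),\qquad \frac{\zeta^2}{|\zeta|^2}=\frac{e^{2i\theta}+b}{1+be^{2i\theta}}.$$
The mean value property on the unit circle gives
$$\frac{I_a}{4\pi^2}=\mathbb E\log|\zeta|=\mathbb E\log\rho+\log\frac{1+a}2,\qquad \frac{J_a}{4\pi^2}=\mathbb E\operatorname{Re}\frac{\zeta^2}{|\zeta|^2}=b.$$
By \eqref{chord}, $t_1$ and $s_1$ are uniform on $[-1,1]$, so $\mathbb E\log|t_1-s_1|=\log2-\frac32$. Since $t_1-s_1=\rho\cos\theta$ and $\mathbb E\log|\cos\theta|=-\log2$, we get $\mathbb E\log\rho=2\log2-\frac32$.
\end{proof}

\section{Asymptotic Expansion of the Mean First Arrival Time}

\subsection{The Mixed Boundary Value Problem}
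Write $\Gamma=\Gamma_{\epsilon,a}$ and $H^1_\Gamma=\{\phi\in H^1(M):\phi|_\Gamma=0\}$. By the Poincar\'e inequality $\En$ is coercive on $H^1_\Gamma$, so there is a unique $u\in H^1_\Gamma$ with
\begin{equation}\label{bvp}
\En(u,\phi)=\int_M\phi,\qquad\phi\in H^1_\Gamma.
\end{equation}
This is the weak form of $\Delta_gu=-1$, $u|_\Gamma=0$, $\partial_\nu u|_{\partial M\setminus\Gamma}=0$, and $u$ is the mean arrival time (see the appendix). We define
$$C_{\epsilon,a}:=\overline u,\qquad \omega(\phi):=\frac1{|M|}\Big(\int_M\phi-\En(u,\phi)\Big),\quad\phi\in H^1(M).$$
Thus $\omega$ is the normalized flux $-\partial_\nu u/|M|$. Its positivity follows from a standard truncation.

\begin{lemma}\label{lem flux}
We have $\omega(1)=1$ and $|\omega(\phi)|\leq\|\phi\|_{L^\infty(\Gamma)}$ for $\phi\in H^1(M)$. In particular, on smooth functions $\omega$ is integration against a probability measure on $\Gamma$.
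\end{lemma}

\begin{proof}
Clearly $\omega(1)=1$, and by \eqref{bvp} the value $\omega(\phi)$ depends only on $\phi|_\Gamma$. Suppose $\phi\geq0$ on $\Gamma$. For $n>0$ the function $\phi_n=\max(\phi-nu,0)$ equals $\phi$ on $\Gamma$, so
$$|M|\,\omega(\phi)=\int_M\phi_n+\int_{\{\phi>nu\}}\big(n|\nabla u|^2-\langle\nabla u,\nabla\phi\rangle\big)\geq-\frac{\En(\phi,\phi)}{4n}.$$
Letting $n\to\infty$ gives $\omega(\phi)\geq0$. Applied to $\|\phi\|_{L^\infty(\Gamma)}\pm\phi$, this yields the bound. The last assertion is the Riesz representation theorem on $C(\Gamma)$.
\end{proof}

Put $W:=(F-u)/|M|$. From \eqref{weak G} with $f=1$, and since $u=0$ on $\Gamma$,
\begin{equation}\label{W}
\En(W,\phi)=\omega(\phi)-\overline\phi,\qquad \overline W=-\frac{C_{\epsilon,a}}{|M|},\qquad W|_\Gamma=\frac{F(x^*)}{|M|}+O(\epsilon).
\end{equation}
Here and below $\phi\in H^1(M)$ is arbitrary, and errors on $\Gamma$ are measured in $L^\infty(\Gamma)$.

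\begin{prop}\label{prop C}
The constant $C_{\epsilon,a}=\overline u$ satisfies \eqref{C}.
\end{prop}

\begin{proof}
Let $\mu_\epsilon$ be the image of $\mu$ under $x^\epsilon$. It is a probability measure on $\Gamma$ with density in $L^{4/3}(\partial M)$. Lemma \ref{lem layer} provides its potential $V\in H^1(M)$, with
\begin{equation}\label{V}
\En(V,\phi)=\mu_\epsilon(\phi)-\overline\phi,\qquad\overline V=0.
\end{equation}

Extend the function $\psi$ of Lemma \ref{lem mu} from $\D_a\times\{0\}$ to a compactly supported Lipschitz function on $\R^3$. Near $x^*$ use the coordinates $t\in\R^2\times[0,\infty)$ formed by the $h$-normal coordinates along $E_1,E_2$ and the distance to $\partial M$, and set $\psi_\epsilon(t)=\psi(t/\epsilon)$. Its gradient is $O(\epsilon^{-1})$ and its support has volume $O(\epsilon^3)$, so
\begin{equation}\label{small energy}
\En(\psi_\epsilon,\psi_\epsilon)=O(\epsilon).
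\end{equation}
Integrate Corollary \ref{cor kernel} against $d\mu(s)$, using \eqref{equilibrium} for both the first term and the error. This gives
\begin{equation}\label{V on window}
V|_\Gamma=c_\epsilon+\psi_\epsilon+O(\delta),\qquad c_\epsilon:=\frac{K_a}{4\pi^2a\epsilon}-\frac H{4\pi}\log\epsilon+R(x^*,x^*).
\end{equation}

Computing $\En(V,W)$ from \eqref{W} and from \eqref{V}, we find $\omega(V)=\mu_\epsilon(W)-\overline W$. By Lemma \ref{lem flux}, therefore,
\begin{equation}\label{reciprocity}
\frac{C_{\epsilon,a}+F(x^*)}{|M|}=c_\epsilon+\omega(\psi_\epsilon)+O(\delta).
\end{equation}

It remains to replace $\omega$ by $\mu_\epsilon$. The difference $v=V-W$ satisfies $\En(v,\phi)=(\mu_\epsilon-\omega)(\phi)$. This functional vanishes on constants and is bounded by $2\|\phi\|_{L^\infty(\Gamma)}$. By \eqref{W} and \eqref{V on window}, the function $v-\psi_\epsilon$ is constant on $\Gamma$ up to $O(\delta)$. Taking it as $\phi$ gives
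$$\En(v,v)=\En(v,\psi_\epsilon)+O(\delta).$$
Since $\En(v,\psi_\epsilon)\leq\frac12\En(v,v)+\frac12\En(\psi_\epsilon,\psi_\epsilon)$, estimate \eqref{small energy} implies $\En(v,v)=O(\delta)$. The same identity then yields
$$(\mu_\epsilon-\omega)(\psi_\epsilon)=\En(v,\psi_\epsilon)=O(\delta).$$
So $\omega(\psi_\epsilon)=\int\psi\,d\mu+O(\delta)$, and \eqref{C} follows from \eqref{reciprocity} and \eqref{mean psi}.
\end{proof}

\subsection{Proof of Theorems \ref{thm disk} and \ref{thm main}}
For $f\in C^\infty(M)$, equations \eqref{weak G} and \eqref{W} give
$$\int_Mf\,(W-\overline W)=\En(Gf,W)=\int_\Gamma Gf\,d\omega.$$
By Fubini's theorem, $W-\overline W=\int_\Gamma G(\cdot,y)\,d\omega(y)$ almost everywhere in $M$. In other words,
\begin{equation}\label{representation}
u(x)=F(x)+C_{\epsilon,a}-|M|\int_\Gamma G(x,y)\,d\omega(y).
\end{equation}
The right side is smooth on $M\setminus\Gamma$, and we take it as the representative of $u$ there. By the appendix it equals $\mathbb E[\tau_\Gamma\mid X_0=x]$ at every such point. The remainder in part i) of Theorem \ref{thm main} is therefore
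$$r_\epsilon(x)=|M|\int_\Gamma\big(G(x,x^*)-G(x,y)\big)\,d\omega(y).$$
Now $G$ is smooth near $K\times\{x^*\}$, and $\omega$ is a probability measure supported within distance $\epsilon$ of $x^*$. Hence $\|r_\epsilon\|_{C^k(K)}\leq C_{k,K}\,\epsilon$ for small $\epsilon$.

For part ii), integrate \eqref{representation} over $M$ and use $G1=F$:
$$\int_Mu=\int_MF+C_{\epsilon,a}|M|-|M|\int_\Gamma F\,d\omega=\int_MF+C_{\epsilon,a}|M|-F(x^*)|M|+O(\epsilon).$$
With Proposition \ref{prop C}, this proves Theorem \ref{thm main}. Theorem \ref{thm disk} is the case $a=1$, where $K_1=\pi^2$, $I_1=4\pi^2(2\log2-\frac32)$ and $J_1=0$. \qed

\appendix
\section{The Elliptic Equation for the Arrival Time}

We recall why $T(x):=\mathbb E[\tau_\Gamma\mid X_0=x]$ equals $u(x)$ for $x\notin\Gamma$. Reflected Brownian motion is the diffusion of the regular Dirichlet form $(\En,H^1(M))$. Its transition density is the Neumann heat kernel $p_t$, which is bounded for each $t>0$. By \cite[Theorems 4.4.2 and 4.4.3]{FOT}, the process killed on the closed set $\Gamma$ corresponds to the restriction of $\En$ to the $H^1$-closure of $C_c^\infty(M\setminus\Gamma)$.

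This closure is $H^1_\Gamma$. It is enough to approximate a function $\phi\in H^1_\Gamma$ supported in the chart used in Proposition \ref{prop C}. The dilates $\phi(\theta t)$ converge to $\phi$ in $H^1$ as $\theta\uparrow1$, and their traces vanish near $\Gamma$. Each of them is thus the sum of an element of $H^1_0(M)$ and a function vanishing near $\Gamma$, and both summands lie in the closure.

Since $\En$ is coercive on $H^1_\Gamma$, the integral in time of the killed semigroup applied to $1$ solves \eqref{bvp}. That is, $T(x)=\int_0^\infty\mathbb P_x(\tau_\Gamma>t)\,dt=u(x)$ for almost every $x$. As $X_t$ has a density, the Markov property gives, for every $x$ and $t>0$,
$$\mathbb E_x\big[(\tau_\Gamma-t)_+\big]=\mathbb E_x\big[T(X_t);\,\tau_\Gamma>t\big]=\mathbb E_x\big[u(X_t);\,\tau_\Gamma>t\big].$$
Taking $t=1$ shows that $T\leq1+\|u\|_{L^1}\sup p_1$, so $u$ is bounded. It is continuous on $M\setminus\Gamma$ by \eqref{representation}. Letting $t\to0$ gives $T(x)=u(x)$ for every $x\notin\Gamma$.

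\end{document}
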